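\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}^{N-1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{roadmap}{Roadmap}
\numberwithin{equation}{section}

\title[Singular integrals on $C^{1,\alpha}$ intrinsic graphs]{An elementary proof of $L^2$ bounds for singular integrals on $C^{1,\alpha}$ intrinsic graphs in step 2 Carnot groups}
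\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chousionis, Li and Zhang proved that, in a step-$2$ Carnot group, Calder\'on-Zygmund kernels satisfying an annular cancellation condition define $L^2$ bounded operators on $C^{1,\alpha}$ intrinsic graphs which flatten out at infinity. We give a short, self-contained proof of this theorem, under slightly weaker hypotheses.

The graph is compared with its tangent planes by a Rolle-type argument along one explicit horizontal polygon. The $L^2$ bound then follows from a H\"older estimate and Krein's iteration of the Cauchy-Schwarz inequality. The proof does not use the $T1$ theorem, dyadic cubes, the area formula or differential equations.
\end{abstract}

\maketitle

\section{Introduction}

Singular integral operators (SIOs) with smooth odd kernels are $L^2$ bounded on Euclidean Lipschitz graphs. This fact goes back to Coifman, McIntosh and Meyer \cite{CMM}. Applied to the Riesz kernel, it shows that such graphs are not removable for Lipschitz harmonic functions; see \cite{MP}.

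In a Carnot group, the role of Lipschitz graphs is played by the intrinsic Lipschitz graphs of Franchi, Serapioni and Serra Cassano \cite{FSS06}, and the Riesz kernel is the horizontal gradient of the fundamental solution of a sub-Laplacian. Here Lipschitz regularity is not enough. Chousionis, Li and Young \cite{CLY} constructed intrinsic Lipschitz graphs in the first Heisenberg group on which the Riesz transform is unbounded. In the same group, boundedness was proved by Chousionis, F\"assler and Orponen \cite{CFO} on graphs of compactly supported $C^{1,\alpha}$ functions, and by F\"assler and Orponen \cite{FO} under a condition on the vertical oscillation. Chousionis, Li and Zhang \cite{CLZ} extended the result of \cite{CFO} to all groups of step $2$, replacing compact support by conditions at infinity.

The purpose of this paper is to give an elementary proof of their theorem, in the following form. The terminology is explained in Section \ref{sec:prelim}.

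\begin{theorem}\label{main}
Let $\G$ be a step-$2$ Carnot group of homogeneous dimension $Q$, with any homogeneous norm $\|\cdot\|$, and let $\bW$ be a vertical hyperplane. Suppose that $\alpha,\gamma>0$ and that $\phi\in C^{1,\alpha}(\bW)$ satisfies
\begin{equation}\label{decay}
|\nabla^\phi\phi(w)|\lesssim\|w\|^{-\gamma},\qquad w\in\bW\setminus\{0\}.
\end{equation}
Let $K$ be a $(Q-1)$-dimensional Calder\'on-Zygmund kernel satisfying the annular boundedness condition. Then the SIO associated to $K$ is bounded on $L^2(\mu)$ for every $(Q-1)$-upper regular measure $\mu$ supported on the intrinsic graph $\Sigma$ of $\phi$. In particular, this holds for every $(Q-1)$-Ahlfors-David regular measure supported on $\Sigma$.
\end{theorem}

Theorem \ref{main} contains \cite[Theorem 1.1]{CLZ}. That statement assumes in addition that the norm is strongly homogeneous, that $p\mapsto K(p^{-1})$ is annularly bounded, and that $|\phi^{(p^{-1})}(w)|\lesssim\|w\|^{1-\theta}$ for some $\theta\in(0,1)$ and all $p\in\Sigma$, $w\in\bW$. We will not use these assumptions. For the applications to the Riesz transform and to removability we refer to \cite{CLZ}.

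The proof in \cite{CLZ} has a geometric part and an analytic part. We replace both.

The geometric part is a quantitative approximation of $\Sigma$ by its tangent planes \cite[Proposition 3.2]{CLZ}; for Heisenberg groups see \cite{CFO,DFO}. It is proved there by following three families of integral curves of vector fields which depend on $\phi$. This requires the theorems of Peano and Chow, a chain rule along these curves, and a comparison argument for pairs of curves. We instead join two points of $\Sigma$ by an explicit horizontal polygon, all of whose sides cross the tangent plane at the first point in the same direction. They cannot all cross $\Sigma$ in the same direction, so the normal must have turned, and this gives the estimate. The exponent obtained is smaller than in \cite{CLZ}, but any positive exponent suffices. The idea that a horizontal normal forces monotonicity along horizontal paths comes from the study of sets with constant or controlled normal by Franchi, Serapioni and Serra Cassano \cite{FSS03}, Monti and Vittone \cite{MV}, and Bellettini and Le Donne \cite{BL}.

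The analytic part of \cite{CLZ} applies the $T1$ theorem for spaces of homogeneous type. The testing conditions are checked on Christ cubes with thin boundaries, using the area formula, estimates from \cite{CFO} at small scales, and a separate argument at large scales. From \cite{CFO,CLZ} we keep the idea of comparing each dyadic piece of the kernel with its integral over a tangent plane. We work, however, with the image of Lebesgue measure under the graph map, so no area factor appears, and we measure scales relative to the distance from the origin, so one estimate covers all of them. The comparison shows that $T1$ is bounded and that $T1-T^*1$ is H\"older continuous. Therefore the operator $T-T1$ and its adjoint both preserve a H\"older space, and a classical argument of Krein \cite{Krein} gives the $L^2$ bound. The use of Krein's argument for singular integrals goes back to Wittmann \cite{Wittmann}; see also \cite{FMM,Bramanti}. We include it in full. Apart from standard measure theory, the only results used without proof are Schur's test and the $5r$-covering lemma.

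\begin{roadmap}
Section \ref{sec:prelim} contains the definitions and their immediate consequences. The affine approximation is proved in Section \ref{sec:affine}, and Theorem \ref{main} in Section \ref{sec:proof}.
\end{roadmap}

\section{Preliminaries}\label{sec:prelim}

Implicit constants may depend on $\G$, its norm, $\phi$, $K$ and $\mu$. They never depend on points, on scales, or on the number of scales.

\subsection{Carnot groups}
In exponential coordinates, a step-$2$ Carnot group is $\G=\fv_1\times\fv_2$, where $[\fv_1,\fv_1]=\fv_2$, with the product
\[
(x,z)\cdot(x',z')=\big(x+x',\,z+z'+\tfrac12[x,x']\big).
\]
Thus $p^{-1}=-p$, and the elements $(0,z)$ are central. We identify $x\in\fv_1$ with $(x,0)$. The dilations are $\delta_r(x,z)=(rx,r^2z)$. We put
\[
m=\dim\fv_1,\qquad N=\dim\G,\qquad Q=m+2\dim\fv_2,\qquad D=Q-1.
\]

A \emph{homogeneous norm} is a continuous function $\|\cdot\|:\G\to[0,\infty)$ which vanishes only at $0$ and satisfies $\|\delta_rp\|=r\|p\|$ for $r>0$. By compactness any two are comparable, and Remark \ref{cutoffs} will show that Theorem \ref{main} does not depend on the choice. We therefore fix inner products on $\fv_1$ and $\fv_2$ such that $|[x,x']|\le|x||x'|$, and use
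\[
\|(x,z)\|=\max\{|x|,|z|^{1/2}\}.
\]
Then $\|p^{-1}\|=\|p\|$ and $\|p\cdot q\|\le\|p\|+\|q\|$, so $d(p,q)=\|q^{-1}\cdot p\|$ is a left-invariant metric. Its open balls are denoted by $B(p,r)$.

By a \emph{vertical hyperplane} we mean a subgroup $P=Y\times\fv_2$, where $Y\subset\fv_1$ is a subspace of codimension one. Its Lebesgue measure satisfies $\cL(P\cap B(0,r))=cr^D$, with $c$ independent of $P$.

\subsection{Kernels and singular integrals}
Vector-valued kernels are handled one coordinate at a time, so we take all functions to be real.

\begin{definition}
A continuous function $K$ on $\G\setminus\{0\}$ is a \emph{$D$-dimensional Calder\'on-Zygmund kernel} if, for some $\beta\in(0,1]$ and $\kappa\in(0,1)$,
\begin{equation}\label{cz}
|K(p)|\lesssim\|p\|^{-D},\qquad |K(p)-K(q)|\lesssim\frac{d(p,q)^\beta}{\|p\|^{D+\beta}}\quad\text{when }d(p,q)\le\kappa\|p\|.
\end{equation}
A \emph{cutoff} is a Borel function $\psi:\G\to[0,1]$ with bounded support which equals $1$ near $0$. We write $\psi^r=\psi\circ\delta_{1/r}$. The kernel $K$ satisfies the \emph{annular boundedness condition} if, for some cutoff $\psi$,
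\begin{equation}\label{AB}
\Big|\int_P(\psi^R-\psi^r)K\,d\cL\Big|\lesssim1
\end{equation}
for all $0<r<R<\infty$ and all vertical hyperplanes $P$.
\end{definition}

In \cite{CFO,CLZ}, condition \eqref{AB} is imposed for all cutoffs with a smooth radial profile which equal $1$ on $B(0,1/2)$ and vanish outside $B(0,2)$.

A Radon measure $\mu$ is \emph{$D$-upper regular} if $\mu(B(p,r))\lesssim r^D$ for all $p\in\G$ and $r>0$. It is \emph{$D$-Ahlfors-David regular} if the reverse inequality also holds for $p\in\supp\mu$ and $r\le\diam(\supp\mu)$. The SIO associated to $K$ is \emph{bounded on $L^2(\mu)$} if the operators
\[
T_{\mu,\ve}f(p)=\int_{\|q^{-1}\cdot p\|>\ve}K(q^{-1}\cdot p)f(q)\,d\mu(q)
\]
are bounded on $L^2(\mu)$ uniformly in $\ve>0$.

\begin{remark}\label{cutoffs}
Given two cutoffs $\psi,\tilde\psi$ and $r/2\le r'\le r$, the function $\psi^r-\tilde\psi^{r'}$ is supported where $\|p\|\sim r$. Hence
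\[
|(\psi^r-\tilde\psi^{r'})K|\lesssim r^{-D}\one_{B(0,Cr)}.
\]
The right side has integral $O(1)$ over each vertical hyperplane, so \eqref{AB} holds for every cutoff once it holds for one. By Schur's test, it is also the convolution kernel of an operator of norm $O(1)$ on $L^2(\mu)$, for upper regular $\mu$. So we may replace the sharp truncations of $K$ by $(1-\psi^\ve)K$, where $\psi$ is any cutoff and $\ve$ ranges over the integer powers of $2$. The indicator of the unit ball of any homogeneous norm is a cutoff, so the conclusion of Theorem \ref{main} does not depend on the norm. In the remaining hypotheses, a change of norm only affects the constants.
\end{remark}

From now on $\psi(p)=\min\{1,(2-2\|p\|)_+\}$, and for $r>0$ we set
\[
K_r=(\psi^r-\psi^{r/2})K,\qquad K_r^*(p)=K_r(p^{-1}).
\]
The following lemma is a version of an observation in \cite[Section 2.2]{CFO}.

\begin{lemma}\label{pieces}
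If $G=K_r$ or $G=K_r^*$, then for all $p,q\in\G$,
\[
|G(p)|\lesssim r^{-D}\one_{B(0,r)}(p),\qquad |G(p)-G(q)|\lesssim r^{-D}\big(d(p,q)/r\big)^{\beta/2}.
\]
\end{lemma}

\begin{proof}
The factor $\psi^r-\psi^{r/2}$ is $O(1/r)$-Lipschitz and vanishes unless $r/4<\|p\|<r$. This gives the first estimate. It also gives the second for $K_r$, even with exponent $\beta$: use \eqref{cz} if $d(p,q)\le\kappa r/4$, and the first estimate otherwise.

For $K_r^*$ we may assume that $d(p,q)\le r$ and $\|p\|\le r$. If $p=(x,z)$ and $p^{-1}\cdot q=(y,\zeta)$, then $q\cdot p^{-1}=(y,\zeta+[x,y])$. Hence $d(p^{-1},q^{-1})\le(2r\,d(p,q))^{1/2}$, and we apply the estimate for $K_r$ with exponent $\beta$.
\end{proof}

\subsection{Intrinsic graphs}
Write $\bW=e^\perp\times\fv_2$, where $e\in\fv_1$ is a unit vector. Each $p\in\G$ factors uniquely as $p=w\cdot te$ with $w=:\pi(p)\in\bW$ and $t\in\R$. Since $|t|\le\|p\|$, we have
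\begin{equation}\label{proj}
\|\pi(p)\|\le2\|p\|.
\end{equation}
The \emph{intrinsic graph} of $\phi:\bW\to\R$ is $\Sigma=\{w\cdot\phi(w)e:w\in\bW\}$.

For $p=(x_0,z_0)\cdot t_0e$ with $(x_0,z_0)\in\bW$, the group law gives
\begin{equation}\label{shear}
p\cdot w\cdot te=\tau_p(w)\cdot(t_0+t)e,\qquad
\tau_p(x,z)=\big(x_0+x,\ z_0+z+[\tfrac12x_0+t_0e,\,x]\big).
\end{equation}
Thus $p^{-1}\cdot\Sigma$ is the intrinsic graph of $\phi_p:=\phi\circ\tau_p-t_0$, which is the function denoted by $\phi^{(p^{-1})}$ in \cite{CLZ}. The map $\tau_p$ is a shear followed by a translation, so it is a homeomorphism of $\bW$ preserving Lebesgue measure.

\begin{definition}
We say that $\phi\in C^{1,\alpha}(\bW)$ if there is a continuous map $\nabla^\phi\phi:\bW\to e^\perp$ with the following properties. For $p\in\Sigma$ put $\nabla_p=\nabla^\phi\phi(\pi(p))$ and $\ell_p(x,z)=\langle\nabla_p,x\rangle$. Then
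\begin{equation}\label{diff}
\phi_p(w)=\ell_p(w)+o(\|w\|)\quad\text{as }w\to0,
\end{equation}
and $|\nabla_q-\nabla_p|\lesssim\|\pi(p^{-1}\cdot q)\|^\alpha$ for all $p,q\in\Sigma$.
\end{definition}

This is the definition in \cite[Section 2.3]{CLZ}, where the last condition is written in terms of $w=\pi(p^{-1}\cdot q)$.

For the rest of the paper $\phi$ is as in Theorem \ref{main}. It is continuous by \eqref{diff}. Its gradient is bounded, being continuous and subject to \eqref{decay}. Hence, by \eqref{proj}, the \emph{horizontal normal} $\nu_p=e-\nabla_p$ satisfies
\begin{equation}\label{normal}
\langle\nu_p,e\rangle=1,\qquad 1\le|\nu_p|\lesssim1,\qquad|\nu_q-\nu_p|\lesssim d(p,q)^\alpha.
\end{equation}
The intrinsic graph of $\ell_p$ is the \emph{tangent plane} $\bW_p=\nu_p^\perp\times\fv_2$.

Let $\sigma$ be the image of Lebesgue measure on $\bW$ under $w\mapsto w\cdot\phi(w)e$. Since $\tau_p$ preserves Lebesgue measure,
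\begin{equation}\label{sigma}
\int_\Sigma f(p^{-1}\cdot q)\,d\sigma(q)=\int_\bW f(w\cdot\phi_p(w)e)\,dw,\qquad p\in\G.
\end{equation}
Taking $f=\one_{B(0,r)}$ and using \eqref{proj}, we see that $\sigma$ is $D$-upper regular.

\section{Affine approximation of $C^{1,\alpha}$ intrinsic graphs}\label{sec:affine}

We begin with a form of Rolle's theorem for horizontal polygons with both endpoints on $\Sigma$.

\begin{lemma}\label{rolle}
Let $p\in\Sigma$ and $u_1,\dots,u_n\in\fv_1$, and suppose that $p\cdot u_1\cdots u_n\in\Sigma$. Then the numbers
\[
\langle\nu_q,u_i\rangle,\qquad 1\le i\le n,\quad q\in\Sigma,\quad d(p,q)\le|u_1|+\dots+|u_n|,
\]
are neither all positive nor all negative.
\end{lemma}

\begin{proof}
The function $F(w\cdot te)=t-\phi(w)$ is continuous on $\G$, and its zero set is $\Sigma$. For $q\in\Sigma$, \eqref{shear} gives $F(q\cdot w\cdot te)=t-\phi_q(w)$. So by \eqref{proj} and \eqref{diff}, for every $u\in\fv_1$,
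\begin{equation}\label{crossing}
F(q\cdot su)=s\langle\nu_q,u\rangle+o(s)\quad\text{as }s\to0.
\end{equation}
Define a continuous function on $[0,n]$ by $f(i-1+s)=F(p\cdot u_1\cdots u_{i-1}\cdot su_i)$, where $1\le i\le n$ and $0\le s\le1$. Then $f(0)=f(n)=0$.

Suppose that all the numbers in the statement are positive. By \eqref{crossing}, $f$ is positive just to the right of $0$. Hence it has a first zero $s_0>0$, and $f>0$ on $(0,s_0)$. But \eqref{crossing} also shows that $f$ is negative just to the left of $s_0$, a contradiction. If all the numbers are negative, argue with $-f$.
\end{proof}

Next we construct the polygon. Each of its sides rises by the same amount $h$ over the tangent plane.

\begin{lemma}\label{polygon}
There is an integer $n=n(\G)$ with the following property. For all $p\in\Sigma$, $g\in\bW_p$ and $h\in\R\setminus\{0\}$, there are $y_1,\dots,y_n\in\nu_p^\perp$ such that
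\[
(y_1+he)\cdots(y_n+he)=g\cdot nhe,\qquad|y_i|\lesssim\|g\|+\|g\|^2/|h|.
\]
\end{lemma}

\begin{proof}
Let $Y=\nu_p^\perp$ and $g=(x,z)$, so that $x\in Y$. Fix an orthonormal basis $e_1,\dots,e_{m-1}$ of $e^\perp$, and let $f_i=e_i+\langle\nabla_p,e_i\rangle e\in Y$. The vector $z$ is a combination of the brackets $[e_i,e_j]$ and $[e,e_i]$ with coefficients $O(|z|)$. Substituting $e_i=f_i-\langle\nabla_p,e_i\rangle e$ and recalling that $|\nabla_p|\lesssim1$, we get
\[
z=\sum_{i<j}c_{ij}[f_i,f_j]+[e,y],\qquad y\in Y,\quad|c_{ij}|+|y|\lesssim\|g\|^2.
\]
Each term of the sum has the form $[a,b]$ with $a,b\in Y$ of length $O(\|g\|)$, and $(0,[a,b])=a\cdot b\cdot(-a)\cdot(-b)$. Thus, with $k=1+4\binom{m-1}{2}$ and $y_1=x$,
\[
g=y_1\cdots y_k\cdot(0,[e,y]),\qquad y_i\in Y,\quad|y_i|\lesssim\|g\|.
\]
Put $y'=\sum_{j=1}^k(j-\frac12)y_j$ and $u=y/h-y'\in Y$. Using $u_1\cdots u_k=(\sum_i u_i,\frac12\sum_{i<j}[u_i,u_j])$ for $u_i\in\fv_1$, we compute
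\begin{align*}
(y_1+he)\cdots(y_k+he)&=y_1\cdots y_k\cdot khe\cdot(0,h[e,y']),\\
(-u+he)\cdot(u+he)&=2he\cdot(0,h[e,u]).
\end{align*}
Since $hy'+hu=y$, the product of these two lines is $g\cdot(k+2)he$. Take $n=k+2$, $y_{k+1}=-u$ and $y_{k+2}=u$.
\end{proof}

We can now prove the main estimate of this section. Put $\rho(p)=1+\|p\|$.

\begin{proposition}\label{flat}
There is $\lambda\in(0,1)$, depending only on $\alpha$ and $\gamma$, such that
\[
|\phi_p(w)-\ell_p(w)|\lesssim\|w\|\min\big\{1,\ (\|w\|/\rho(p))^\lambda\big\},\qquad p\in\Sigma,\ w\in\bW.
\]
In particular, $|\phi_p(w)|\lesssim\|w\|$.
\end{proposition}

\begin{proof}
Let $r=\|w\|$, and define $h$ by $nh=\phi_p(w)-\ell_p(w)$. We may assume that $h\ne0$. The point $g=w\cdot\ell_p(w)e$ lies in $\bW_p$, and $\|g\|\lesssim r$. Moreover $p\cdot g\cdot nhe=p\cdot w\cdot\phi_p(w)e\in\Sigma$.

Take $y_1,\dots,y_n$ from Lemma \ref{polygon} and apply Lemma \ref{rolle} with $u_i=y_i+he$. We obtain $i$ and $q\in\Sigma$ such that
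\[
\langle\nu_q,u_i\rangle=h+\langle\nu_q-\nu_p,y_i\rangle
\]
is zero or has the sign opposite to that of $h$. Therefore
\[
|h|\lesssim|\nu_q-\nu_p|\,(r+r^2/|h|),\qquad d(p,q)\lesssim|h|+r+r^2/|h|.
\]
As the normals are bounded, the first inequality gives $|h|\lesssim r$. This proves that $|\phi_p(w)|\lesssim\|w\|$ for all $p$ and $w$, and it reduces the two inequalities to
\begin{equation}\label{turn}
h^2\lesssim|\nu_q-\nu_p|\,r^2,\qquad d(p,q)\lesssim r^2/|h|.
\end{equation}

We claim that, with $\omega=\alpha\gamma/(\alpha+\gamma)$,
\begin{equation}\label{osc}
|\nu_q-\nu_p|\lesssim\big(d(p,q)/\rho(p)\big)^\omega\qquad\text{for all }p,q\in\Sigma.
\end{equation}
Let $o=\phi(0)e\in\Sigma$. Every $q\in\Sigma$ satisfies $o^{-1}\cdot q=v\cdot\phi_o(v)e$ with $v=o^{-1}\cdot\pi(q)\cdot o$. By the bound just proved, $d(o,q)\lesssim\|v\|\le\|\pi(q)\|+2\|o\|$. Hence $\rho(q)\lesssim1+\|\pi(q)\|$, and \eqref{decay} gives $|\nabla_q|\lesssim\rho(q)^{-\gamma}$. Now \eqref{osc} is trivial if $d(p,q)\ge\rho(p)/2$. Otherwise $\rho(q)\ge\rho(p)/2$, so by \eqref{normal} and a weighted geometric mean,
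\[
|\nu_q-\nu_p|\lesssim\min\{d(p,q)^\alpha,\rho(p)^{-\gamma}\}\le\big(d(p,q)/\rho(p)\big)^\omega.
\]

Combining \eqref{turn} and \eqref{osc} yields $(|h|/r)^{2+\omega}\lesssim(r/\rho(p))^\omega$. So we may take $\lambda=\omega/(2+\omega)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Set $\eta=\lambda\beta/2$. We first show that $K_r$ and $K_r^*$ have almost the same integral over $\Sigma$, namely
\[
c_r(p)=|\nu_p|^{-1}\int_{\bW_p}K_r\,d\cL.
\]

\begin{lemma}\label{compare}
If $G=K_r$ or $G=K_r^*$, then for all $p\in\Sigma$,
\[
\int_\Sigma G(p^{-1}\cdot q)\,d\sigma(q)=c_r(p)+O\big((r/\rho(p))^\eta\big).
\]
\end{lemma}

\begin{proof}
The map $w\mapsto w\cdot\ell_p(w)e$ sends $(x,z)$ to $(x+\langle\nabla_p,x\rangle e,\ z+\frac12\langle\nabla_p,x\rangle[x,e])$. It is a bijection from $\bW$ onto $\bW_p$ with constant Jacobian $(1+|\nabla_p|^2)^{1/2}=|\nu_p|$. Also, the inversion $g\mapsto-g$ preserves $\bW_p$ and its Lebesgue measure. Thus $\int_\bW G(w\cdot\ell_p(w)e)\,dw=c_r(p)$ for both choices of $G$. By \eqref{sigma}, the error term is
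\[
\int_\bW\big(G(w\cdot\phi_p(w)e)-G(w\cdot\ell_p(w)e)\big)\,dw.
\]
By \eqref{proj}, the integrand vanishes unless $\|w\|\le2r$. For such $w$, Proposition \ref{flat} shows that the two arguments of $G$ are at distance $|\phi_p(w)-\ell_p(w)|\lesssim r(r/\rho(p))^\lambda$. So the integrand is $O(r^{-D}(r/\rho(p))^\eta)$ by Lemma \ref{pieces}.
\end{proof}

The next lemma takes the place of the $T1$ theorem. Its proof uses nothing about $(\Sigma,d,\sigma)$ except that $\sigma$ is an upper regular Radon measure.

\begin{lemma}\label{criterion}
Let $R>0$ and $r_j=2^{-j}R$. Let $k_0,\dots,k_J$ be functions on $\Sigma\times\Sigma$, and put
\[
k_j^*(p,q)=k_j(q,p),\qquad a_j(p)=\int k_j(p,q)\,d\sigma(q),\qquad a_j^*(p)=\int k_j^*(p,q)\,d\sigma(q).
\]
Assume that for $0\le j\le J$, for $k\in\{k_j,k_j^*\}$, and for all $p,p',q\in\Sigma$,
\begin{gather}
|k(p,q)|\lesssim r_j^{-D}\one_{B(p,r_j)}(q),\qquad|k(p,q)-k(p',q)|\lesssim r_j^{-D}\big(d(p,p')/r_j\big)^\eta,\label{H1}\\
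|a_0(p)+\dots+a_j(p)|\lesssim1,\qquad|a_j(p)-a_j^*(p)|\lesssim2^{-j\eta}.\label{H2}
\end{gather}
Then the operator $T$ with kernel $k_0+\dots+k_J$ has norm $O(1)$ on $L^2(\sigma)$, uniformly in $R$ and $J$.
\end{lemma}

\begin{proof}
Replacing $d$, $\sigma$, $k_j$ by $d/R$, $R^{-D}\sigma$, $R^Dk_j$, we may assume that $R=1$. Let $s=\eta/2$, and let $\Lambda$ be the algebra of bounded $s$-H\"older functions on $\Sigma$, normed by the supremum plus the H\"older constant. Put $a=\sum_j a_j$, $a^*=\sum_j a_j^*$ and
\[
Sf=Tf-af.
\]
We will show that both $S$ and $S^*$ have norm $O(1)$ on $\Lambda$. For distinct $p,p'\in\Sigma$ write $\delta=d(p,p')$. Integrating \eqref{H1} over $B(p,r_j)\cup B(p',r_j)$ gives
\begin{equation}\label{L1}
\int|k(p,q)-k(p',q)|\,d\sigma(q)\lesssim(\delta/r_j)^{2s},\qquad k\in\{k_j,k_j^*\}.
\end{equation}

Let $\|f\|_\Lambda\le1$. Then $Sf=\sum_j u_j$, where
\[
u_j(p)=\int k_j(p,q)\big(f(q)-f(p)\big)\,d\sigma(q)=O(r_j^s).
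\]
Hence $|Sf|\lesssim1$, and the terms with $r_j<\delta$ contribute $O(\delta^s)$ to $Sf(p)-Sf(p')$. If $r_j\ge\delta$, we write
\[
u_j(p)-u_j(p')=\int\big(k_j(p,q)-k_j(p',q)\big)\big(f(q)-f(p)\big)\,d\sigma(q)+a_j(p')\big(f(p')-f(p)\big).
\]
The integrand is supported in $B(p,2r_j)$, so by \eqref{L1} the integral is $O(\delta^s(\delta/r_j)^s)$. These bounds sum to $O(\delta^s)$. The indices with $r_j\ge\delta$ form an initial segment, so the last terms also sum to $O(\delta^s)$, by \eqref{H2}. Thus $S$ has norm $O(1)$ on $\Lambda$.

By \eqref{H2}, the partial sums of the $a_j^*$ are bounded too, so the same argument applies to $T^*-a^*$. The function $b=a-a^*$ is $O(1)$, and by \eqref{H2} and \eqref{L1},
\[
|b(p)-b(p')|\lesssim\sum_j\min\{r_j^{2s},(\delta/r_j)^{2s}\}\lesssim\delta^s,
\]
where we split the sum at $r_j=\delta^{1/2}$. Therefore $S^*=(T^*-a^*)-b$ has norm $O(1)$ on $\Lambda$.

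We finish with Krein's argument. By Schur's test, $S$ is bounded on $L^2(\sigma)$, with a bound which a priori depends on $J$. So $A=S^*S$ is self-adjoint on $L^2(\sigma)$, and it has norm $M\lesssim1$ on $\Lambda$. Let $f$ be Lipschitz and compactly supported, with $\|f\|_{L^2}=1$. By Cauchy-Schwarz, $\langle A^if,f\rangle^2\le\|A^if\|_{L^2}^2=\langle A^{2i}f,f\rangle$. Hence, whenever $i$ is a power of $2$,
\[
\|Sf\|_{L^2}^2=\langle Af,f\rangle\le\langle A^if,f\rangle^{1/i}\le M\big(\|f\|_\Lambda\|f\|_{L^1}\big)^{1/i}.
\]
Letting $i\to\infty$ gives $\|Sf\|_{L^2}^2\le M$. By density, $T$ has norm at most $M^{1/2}+\sup|a|\lesssim1$ on $L^2(\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: reduction to $\mu=\sigma$.} By \eqref{sigma} and the bound $|\phi_p(w)|\lesssim\|w\|$, we have $\sigma(B(p,r))\gtrsim r^D$ for $p\in\Sigma$. Let $E\subset\Sigma$ be Borel and let $U\supset E$ be open. The $5r$-covering lemma provides disjoint balls $B(p_i,t_i)\subset U$, centered on $E$, such that the balls $B(p_i,5t_i)$ cover $E$. Then $\mu(E)\lesssim\sum_i t_i^D\lesssim\sigma(U)$. By outer regularity, $\mu=g\sigma$ with $0\le g\lesssim1$. Since $T_{\mu,\ve}f=T_{\sigma,\ve}(gf)$, it suffices to treat $\sigma$. By Remark \ref{cutoffs}, we need a uniform bound on $L^2(\sigma)$ for the operators $\widetilde T_\ve$ with kernels $((1-\psi^\ve)K)(q^{-1}\cdot p)$, where $\ve$ is a power of $2$.

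\smallskip
\emph{Step 2: reduction to a shell.} For $i\ge0$ let $\Sigma_i=\{p\in\Sigma:2^i\le\rho(p)<2^{i+1}\}$, so that $\sigma(\Sigma_i)\lesssim2^{iD}$. It suffices to show that
\begin{equation}\label{blocks}
\|\one_{\Sigma_i}\widetilde T_\ve\one_{\Sigma_l}\|_{L^2(\sigma)\to L^2(\sigma)}\lesssim2^{-|i-l|D/2},\qquad i,l\ge0,
\end{equation}
because the matrix on the right is bounded on $\ell^2$. If $|i-l|\ge2$, then $\Sigma_i$ and $\Sigma_l$ are at distance at least $2^{\max(i,l)-1}$. The Hilbert-Schmidt norm of the block is then $O(2^{-\max(i,l)D}2^{(i+l)D/2})$, which is \eqref{blocks}. For $|i-l|\le1$, it is enough to bound $\one_E\widetilde T_\ve\one_E$ uniformly, where
\[
E=\{p\in\Sigma:R\le\rho(p)<4R\},\qquad R=2^{\min(i,l)}.
\]

\smallskip
\emph{Step 3: the estimate on a shell.} Since $\sigma(E)\lesssim R^D$, any kernel of size $O(R^{-D})$ defines an operator of norm $O(1)$ on $L^2(\sigma|_E)$. This settles the case $\ve\ge R$. Otherwise $\ve=2^{-J-1}R$ for some $J\ge0$. With $r_j=2^{-j}R$ we have
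\[
(1-\psi^\ve)K=(1-\psi^R)K+\sum_{j=0}^JK_{r_j},
\]
and the first term is $O(R^{-D})$. For the sum, we apply Lemma \ref{criterion} to
\[
k_j(p,q)=\chi(p)\chi(q)K_{r_j}(q^{-1}\cdot p),\qquad\chi=\min\{1,\rho/R\}.
\]
The function $\chi$ is $(1/R)$-Lipschitz and equals $1$ on $E$. The transpose $k_j^*$ is given by the same formula with $K_{r_j}^*$ in place of $K_{r_j}$. So \eqref{H1} follows from Lemma \ref{pieces}.

In the integrals defining $a_j(p)$ and $a_j^*(p)$, replacing $\chi(q)$ by $\chi(p)$ costs $O(2^{-j})$. Since $\chi(p)^2\le(\rho(p)/R)^\eta$, Lemma \ref{compare} then gives
\[
a_j(p)=\chi(p)^2c_{r_j}(p)+O(2^{-j\eta}),\qquad a_j^*(p)=\chi(p)^2c_{r_j}(p)+O(2^{-j\eta}).
\]
Finally, by the annular boundedness condition \eqref{AB},
\[
c_{r_0}(p)+\dots+c_{r_j}(p)=|\nu_p|^{-1}\int_{\bW_p}(\psi^R-\psi^{r_j/2})K\,d\cL=O(1).
\]
Hence \eqref{H2} holds. Lemma \ref{criterion} now gives \eqref{blocks} for $|i-l|\le1$, and the theorem follows.
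\end{proof}

\end{document}
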